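\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\zj}{\emptyset'}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\succeq}{\succcurlyeq}

\begin{document}

\title[The continuous covering property]{Density, isolated paths, and the continuous covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 03D30, 03B30}

\begin{abstract}
We show that the continuous covering property of Greenberg, Miller and Nies does not imply its strong variant. In fact, there is a low oracle that computes a pruned tree of positive measure inside every $\Pi^0_1$ class of positive measure, but computes no perfect tree of Martin-L\"of random sets.
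\end{abstract}

\maketitle

\section{Introduction}

Greenberg, Miller and Nies \cite{GMN} proved that an oracle need not have PA degree in order to remove the dead ends from every computable tree of positive measure while keeping some of that measure. They considered two versions of this task. Call a tree $T\subseteq 2^{<\omega}$ \emph{pruned} if it has no dead ends, and write $[T]$ for its set of paths. An oracle has the \emph{continuous covering property} if, for every $\Pi^0_1$ class $P$ of positive measure, it computes a pruned tree $T$ such that $[T]$ is a subset of $P$ of positive measure. It has the \emph{strong continuous covering property} if $T$ can also be required to have positive measure above each of its nodes. Trees of the second kind are perfect, and as they point out, trees of the first kind need not be. This does not yet distinguish the oracles, because an oracle is free to solve a different instance and process the answer. Their paper leaves the following open.
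\begin{quote}
Does every oracle with the continuous covering property have the strong continuous covering property?
\end{quote}
We show that the answer is no, and that the implication already fails at perfection. By a \emph{tree of randoms} we mean a nonempty pruned tree all of whose paths are Martin-L\"of random.
\begin{itemize}
\item[(a)] Some oracle has the continuous covering property but computes no perfect tree of randoms.
\end{itemize}
This answers the question because there are $\Pi^0_1$ classes of positive measure that contain only Martin-L\"of random sets. The proof also gives an effective version, and a version for closed sets of arbitrary complexity.
\begin{itemize}
\item[(b)] The oracle in (a) can be taken to be low.
\item[(c)] If $C\subseteq 2^\omega$ is closed and has measure greater than $r>0$, then there is a pruned tree $S$ such that $[S]$ is a subset of $C$ of measure at least $r$, and $S$ computes no perfect tree of randoms.
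\end{itemize}

Two other problems from \cite{GMN} were solved by Liu \cite{Liu}. He showed that the discrete analogue of the covering property does not suffice to compute a Martin-L\"of random set, and that highness for computable versus Martin-L\"of randomness does not imply PA degree. We know of no earlier result separating the two continuous covering properties.

The problem of computing perfect subsets of sets of positive measure was studied by Chong, Li, Wang and Yang \cite{CLWY}. Barmpalias and Wang \cite{BW} proved that no weakly $2$-random set computes a perfect tree of randoms. They also built a perfect tree of randoms that computes no tree of randoms with positive measure and bounded randomness deficiency. Statement (c) supplies the opposite separation, so for trees of randoms neither kind of largeness can in general be computed from the other. The closest earlier result in the direction of (c) is due to Barmpalias and Zhang \cite{BZ}. They found a tree of randoms with infinitely many paths from which no perfect tree of randoms can be computed with computable use. In (c) the tree has positive measure and the use is unrestricted.

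Our method comes from the solution of the Martin-L\"of covering problem by Day and Miller \cite{DM}. Let $\mu$ denote Lebesgue measure on $2^\omega$, and let $\mu_\sigma(A)=2^{|\sigma|}\mu(A\cap[\sigma])$. Day and Miller force with closed sets that keep some measure in reserve. To meet a requirement, they spend part of the reserve on deleting the points along which a conditional measure ever crosses a threshold. We use this device to build a tree instead of a single set, and we add a second way to spend the reserve. A node can be \emph{frozen}, which means that only one path will pass through it. Section~\ref{sec:forcing} defines a forcing whose sufficiently generic trees $S$ have the following properties:
\begin{enumerate}
\item\label{p:tree} $S$ is pruned, and $[S]$ lies in a prescribed closed set and has almost the same measure,
\item\label{p:cover} $S$ has the continuous covering property,
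\item\label{p:perfect} $S$ computes no perfect tree of randoms.
\end{enumerate}
These are proved in Claims~\ref{cl:tree}, \ref{cl:cover} and \ref{cl:perfect}, and together they give (a) and (c). Most of the work goes into \eqref{p:perfect}, which occupies Section~\ref{sec:hitting}. We prove (b) in Section~\ref{sec:low}.

Several other ingredients have precedents. Brendle and Judah \cite{BJ} force with a finite tree together with a set of positive measure, and, following Cicho\'n, they use small sets found by averaging to meet perfect sets. Related hitting arguments appear in \cite{BW,BZ}. The idea of combining finitely many conditions, each of which rules out one possible output, is used in \cite{GMN} to avoid PA degrees. The last step of Claim~\ref{cl:window} is a weak form of the blowing-up lemma of Ahlswede, G\'acs and K\"orner~\cite{AGK}.

Apart from the Lebesgue density and Baire category theorems, we need two standard results. Here $K$ is prefix-free complexity, and a \emph{lowness index} for $A$ is an $e$ such that $A'=\Phi_e^{\zj}$.

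\begin{thm}[Levin and Schnorr; see \cite{DH}]\label{thm:LS}
A set is Martin-L\"of random if and only if it belongs to one of the $\Pi^0_1$ classes
$P_c=\{X\colon(\forall n)\;K(X\uh n)\geq n-c\}$.
\end{thm}

\begin{thm}[Jockusch and Soare \cite{JS}, in uniform and relativized form]\label{thm:JS}
From a lowness index for $A$ and an index for a nonempty $\Pi^0_1(A)$ subclass of $2^\omega$, the oracle $\zj$ can compute a lowness index for a member of the class.
\end{thm}

In \cite{GMN}, the two covering properties give rise to principles of reverse mathematics called $\mathsf{WSWWKL}$ and $\mathsf{SWWKL}$. By (a), the latter is not computably reducible to the former. We do not separate them over $\mathsf{RCA}_0$. Relative to an oracle our argument only yields a Martin-L\"of test relative to that oracle, so it cannot be iterated as it stands.

\section{Forcing with frozen nodes}\label{sec:forcing}

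For closed $Q\subseteq 2^\omega$, let $T(Q)=\{\sigma\colon[\sigma]\cap Q\neq\emptyset\}$ and $Q\uh n=T(Q)\cap 2^n$. For $F\subseteq 2^n$, let $[F]=\bigcup_{\sigma\in F}[\sigma]$. Identifying $Q$ with $T(Q)$ makes the closed sets into a compact space. If $B$ is clopen, then $\mu(Q\cap B)=\inf_n\mu([Q\uh n]\cap B)$. So for every real $a$, the requirement $\mu(Q\cap B)<a$ defines an open subset of this space, and $\mu(Q\cap B)\geq a$ defines a closed one.

A \emph{stem of height $n$} is a nonempty subset of $2^n$. Let $F$ be a stem and $Z\subseteq F$. For a stem $E$, we write $E\sqsupseteq_Z F$ if every member of $E$ extends a member of $F$, every member of $F$ has an extension in $E$, and every member of $Z$ has exactly one. We then let $Z^E$ be the set of members of $E$ that extend members of $Z$. Note that $[E]\sm[Z^E]=[E]\sm[Z]$. Moreover, if $E'\sqsupseteq_Y E$ with $Y\supseteq Z^E$, then $E'\sqsupseteq_Z F$.

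A condition in $\PP$ is a tuple $\seq{F,Z,Q,r}$ such that
\begin{itemize}
\item $F$ is a stem and $Z\subseteq F$,
\item $Q\subseteq[F]$ is closed and $\mu_\sigma(Q)>0$ for every $\sigma\in F$,
\item $r$ is rational and $0<r<\mu(Q\sm[Z])$.
\end{itemize}
The members of $Z$ are the frozen nodes. No effectivity is required of $Q$. The condition $\seq{E,Y,R,s}$ \emph{extends} $\seq{F,Z,Q,r}$ if $E\sqsupseteq_Z F$, $Y\supseteq Z^E$, $R\subseteq Q$ and $s\geq r$. In that case
\begin{equation}\label{eq:ext}
E\sqsupseteq_Z F,\qquad E\subseteq T(Q),\qquad \mu(Q\cap[E]\sm[Z])>r.
\end{equation}
It is useful to have a weaker form of \eqref{eq:ext} that is decidable from $T(Q)$. We say that $\seq{F,Z,Q,r}$ \emph{allows} a stem $E$ if
\[
E\sqsupseteq_Z F,\qquad E\subseteq T(Q),\qquad \mu([E]\sm[Z])>r.
\]

\begin{claim}\label{cl:prepare}
For every condition $p$ there are an extension $p_0=\seq{F_0,Z_0,Q_0,r_0}$, with $F_0$ of arbitrarily large height, and a rational $\delta\in(0,1/4]$ such that
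\begin{enumerate}[(i)]
\item $\mu_\sigma(Q_0)\geq 1-\delta/32$ for every $\sigma\in F_0$,
\item $\mu(Q_0\sm[Z_0])>r_0+6\delta$,
\item every stem allowed by $p_0$ is the stem of an extension of $p$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $p=\seq{F,Z,Q,r}$. After deleting the cylinders in which $Q$ is null, we may assume that $\mu_\sigma(Q)>0$ for all $\sigma\in T(Q)$. Choose $\delta$ with $\mu(Q\sm[Z])>r+8\delta$, and let
\[
D_n=\{\sigma\in 2^n\colon\mu_\sigma(Q)\geq 1-\delta/32\}.
\]
By the Lebesgue density theorem, $\mu(Q\sm[D_n])\to 0$. So for large $n$ this measure is less than $\delta$, and every member of $F$ has an extension in $D_n$. Form $F_0\subseteq D_n$ by taking all extensions of the members of $F\sm Z$ and one extension of each member of $Z$. Put $Z_0=Z^{F_0}$, $Q_0=Q\cap[F_0]$ and $r_0=r+\delta$. Then (i) and (ii) hold.

Suppose that $p_0$ allows $E$. Then $\mu_\sigma(Q_0)>0$ for all $\sigma\in E$, and
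\[
\mu(Q_0\cap[E]\sm[Z_0])\geq\mu([E]\sm[Z_0])-\mu([F_0]\sm Q_0)>r_0-\delta/32>r.
\]
Thus $\seq{E,Z^E,Q_0\cap[E],r}$ is an extension of $p$.
\end{proof}

For a filter $G\subseteq\PP$, let $S_G$ be the set of prefixes of members of the stems that occur in $G$.

\begin{claim}\label{cl:tree}
Let $G$ be sufficiently generic and let $\seq{F,Z,Q,r}\in G$. Then $S_G$ is a pruned tree, $[S_G]\subseteq Q$, and $\mu([S_G]\sm[Z])\geq r$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:prepare}, the stems in $G$ have unbounded height. Any two of them have a common extension, so each of them is a level of $S_G$, and $S_G$ is pruned. Infinitely many levels $E$ of $S_G$ satisfy \eqref{eq:ext}, which gives the other two assertions.
\end{proof}

To obtain \eqref{p:tree} for a closed set $C$ and a positive rational $r<\mu(C)$, we force below $\seq{\{\lambda\},\emptyset,C,r}$, where $\lambda$ is the empty string.

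\begin{claim}\label{cl:cover}
Let $C$ be a closed set of positive measure. For a dense set of conditions $\seq{F,Z,Q,r}$, there are $\sigma\in F\sm Z$ and $\tau\in 2^{<\omega}$ such that
\begin{equation}\label{eq:cover}
\{\tau X\colon\sigma X\in Q\}\subseteq C
\quad\text{and}\quad
\mu\big(Q\sm([Z]\cup[\sigma])\big)<r.
\end{equation}
Consequently, every sufficiently generic $S_G$ has the continuous covering property.
\end{claim}
\begin{proof}
Given $p$, take $p_0$ and $\delta$ from Claim~\ref{cl:prepare}. Pick $\sigma\in F_0\sm Z_0$, and pick $\tau$ with $\mu_\tau(C)>1-\delta$. Let $Q=Q_0\sm\{\sigma X\colon\tau X\notin C\}$. This set is closed, $\mu_\sigma(Q)>0$, and $\mu(Q\sm[Z_0])>r_0$. Hence there is a rational $r\geq r_0$ with
\[
\mu\big(Q\sm([Z_0]\cup[\sigma])\big)<r<\mu(Q\sm[Z_0]).
\]
The condition $\seq{F_0,Z_0,Q,r}$ extends $p$ and satisfies \eqref{eq:cover}.

If $G$ contains a condition satisfying \eqref{eq:cover}, then $\mu_\sigma([S_G])>0$ by Claim~\ref{cl:tree}. So the prefixes of the strings $\tau\nu$ with $\sigma\nu\in S_G$ form an $S_G$-computable pruned tree whose paths make up a subset of $C$ of positive measure. It remains to let $C$ range over the $\Pi^0_1$ classes of positive measure.
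\end{proof}

\section{Hitting perfect trees}\label{sec:hitting}

Fix an oracle machine $W$ that enumerates strings. Given a stem $F$ of height $n$, run $W$ for $n$ steps with the prefix closure of $F$ as oracle, stopping if it queries a string longer than $n$. Let $W^F$ consist of $\lambda$ and the prefixes of length at most $n$ of the strings enumerated. This finite tree can only grow when the stem is extended. For a pruned tree $S$, put $W^S=\bigcup_n W^{S\cap 2^n}$. Every nonempty $S$-computable tree has this form for some machine.

A stem $E$ \emph{hits} an open set $V$ if $[\nu]\subseteq V$ for some $\nu\in W^E$. A condition with stem $F$ \emph{isolates} a string $\rho$ if $\rho\in W^F$ and the condition allows no stem $E$ for which $W^E$ contains two incomparable extensions of $\rho$.

Until the end of Claim~\ref{cl:global}, we fix a condition $p$ and \emph{assume that no extension of $p$ isolates a string}. We also fix $p_0=\seq{F_0,Z_0,Q_0,r_0}$ and $\delta$ as in Claim~\ref{cl:prepare}, and let $n_0$ be the height of $F_0$. Our goal is to compute clopen sets of small measure that are hit by stems that $p_0$ allows. As $Q_0$ may be very complicated, these sets must work for every closed set of comparable measure.

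Here is the plan. We assign a separate range of levels to each string $\rho$ of a suitable length. A closed set can lose appreciable measure in only a few of these ranges, so we can get $W$ to enumerate a $\rho$ whose range is cheap. The nodes at which the loss in that range is concentrated have small total measure, and we freeze them. Pruning as in \cite{DM} keeps the loss small everywhere else. Finally, $W$ must go on branching above $\rho$, and a bounded number of frozen paths cannot steer all of these branches away from a randomly chosen subset of $[\rho]$.

\begin{claim}\label{cl:branch}
Suppose that $p'$ extends $p$ and has stem $F$. Let $\rho\in W^F$ and $N\in\omega$. Then $p'$ has an extension with a stem $E$ such that $W^E$ contains $N$ pairwise incomparable extensions of $\rho$. In particular, $W^E$ can be made to contain an extension of $\rho$ of any given length $\ell\geq|\rho|$.
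\end{claim}
\begin{proof}
Apply Claim~\ref{cl:prepare} to $p'$. The resulting condition does not isolate $\rho$, so it allows a stem $E$ with two incomparable extensions of $\rho$ in $W^E$. By (iii), $E$ is the stem of an extension of $p'$. Repeating this above one of the two strings, and so on, gives $N$ strings. If $N>2^\ell$, then one of them is longer than $\ell$.
\end{proof}

A \emph{position} is a pair $(F,Z)$ with $F\sqsupseteq_{Z_0}F_0$ and $Z_0^F\subseteq Z\subseteq F$. Its height is that of $F$. If $(F,Z)$ is a position, then every condition $\seq{F,Z,R,r}$ with $R\subseteq Q_0$ and $r\geq r_0$ extends $p_0$, and hence $p$.

Suppose that $E\sqsupseteq_Z F$, that $E\subseteq T(R)$, and that $n$ is at least the height of $E$. To \emph{lengthen $E$ within $R$} to height $n$, we take from $R\uh n$ all extensions of the members of $E\sm Z^E$ and one extension of each member of $Z^E$. This preserves $E\sqsupseteq_Z F$ and $E\subseteq T(R)$, and it does not change $R\cap[E]\sm[Z]$.

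\begin{claim}\label{cl:uniform}
Let $(F,Z)$ be a position, $\rho\in W^F$ and $N\in\omega$. Every large enough $n$ has the following property. If $R\subseteq Q_0\cap[F]$ is closed, $\mu_\sigma(R)\geq 1/2$ for all $\sigma\in F$, and $\mu(R\sm[Z])\geq r_0+\delta$, then there is a stem $E\sqsupseteq_Z F$ of height $n$ such that
\begin{itemize}
\item $E\subseteq T(R)$ and $\mu\big(R\sm([Z]\cup[E])\big)<\delta$,
\item $W^E$ contains $N$ pairwise incomparable extensions of $\rho$.
\end{itemize}
\end{claim}
\begin{proof}
First fix $R$, and choose a rational $r$ with $\mu(R\sm[Z])-\delta\leq r<\mu(R\sm[Z])$. Then $r\geq r_0$, so $\seq{F,Z,R,r}$ extends $p$. By Claim~\ref{cl:branch} and \eqref{eq:ext}, there is a stem $E\sqsupseteq_Z F$, of some height, that has both properties.

The sets $R$ under consideration form a compact space, and each $E$ works for an open subset of this space. So finitely many stems suffice. If $n$ bounds their heights, then for any $R$ we can lengthen a suitable one within $R$ to height $n$.
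\end{proof}

The next claim deals with a single range of levels. It depends on integers $q\geq 2$, $j\geq 1$ and $N\geq 2$ such that
\begin{equation}\label{eq:N}
2^j(1-1/q)^N\leq 1/2.
\end{equation}
Put $\theta=\delta/q$. A position $(F,Z)$ is \emph{ready for} a string $\rho$ if
\begin{itemize}
\item $|Z|\leq j$,
\item $\mu_\sigma(Q_0)\geq 3/4$ for all $\sigma\in F$, and $\mu(Q_0\cap[F]\sm[Z])>r_0+\delta$,
\item $W^F$ contains $N$ pairwise incomparable extensions of $\rho$.
\end{itemize}
A closed set $R\subseteq[F]$ is \emph{thick} for $(F,Z)$ if $\mu_\sigma(R)\geq 3/4$ for all $\sigma\in Z$ and $\mu_\sigma(R)\geq 1-\theta$ for all $\sigma\in F\sm Z$. A clopen set $V$ is \emph{unavoidable} from $(F,Z)$ if for every thick $R$ there is a stem $E$ such that
\begin{equation}\label{eq:unav}
E\sqsupseteq_Z F,\qquad E\subseteq T(R),\qquad \mu([E]\sm[Z])>r_0,\qquad E\text{ hits }V.
\end{equation}
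Clopen supersets of unavoidable sets are unavoidable.

\begin{claim}\label{cl:window}
For every string $\rho$ and every $k$, there are $k'\geq k$ and a clopen $V\subseteq[\rho]$ with $\mu_\rho(V)\leq 2/q$ such that $V$ is unavoidable from every position of height $k$ that is ready for $\rho$. Moreover, the stems in \eqref{eq:unav} can be taken to have height at most $k'$.
\end{claim}
\begin{proof}
Let $H$ be the number of such positions. Choose $\ell\geq\max\{k,|\rho|\}$ so large that $M=2^{\ell-|\rho|}$ satisfies $H\sqrt{2M}\leq M/q$. A \emph{colouring} is a map $\chi$ from the $M$ extensions of $\rho$ of length $\ell$ to the cyclic group $\ZZ_q$. Let $V(\chi)=[\chi^{-1}(0)]$.

Fix one of the positions $(F,Z)$. We first show that $V(\chi)$ is unavoidable from $(F,Z)$ for at least half of all colourings. Let $\beta_1,\dots,\beta_N\in W^F$ be pairwise incomparable extensions of $\rho$. Their lengths are at most $\ell$. For a colouring $\chi$ and $t\in\ZZ_q^N$, define
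\[
\chi_t(\nu)=\begin{cases}
\chi(\nu)+t_i&\text{if }\nu\succeq\beta_i,\\
\chi(\nu)&\text{if $\nu$ extends no }\beta_i.
\end{cases}
\]
For each $t$, the map $\chi\mapsto\chi_t$ permutes the colourings. So it suffices to fix $\chi$ and prove that
\[
I=\{t\in\ZZ_q^N\colon V(\chi_t)\text{ is not unavoidable from }(F,Z)\}
\]
has at most $q^N/2$ members. Assume that $I\neq\emptyset$. For each $t\in I$, choose a thick $R_t$ such that no stem satisfies \eqref{eq:unav} for $R_t$ and $V(\chi_t)$.

Let $\sigma\in Z$ and let $I'\subseteq I$ be nonempty. Since $\mu_\sigma(Q_0\cap R_t)\geq 1/2$ for each $t$, the number of $t\in I'$ with $X\in Q_0\cap R_t$ has average at least $|I'|/2$ over $X\in[\sigma]$. It is therefore at least $|I'|/2$ on a set of positive measure. As $I'$ has only finitely many subsets, some $I''\subseteq I'$ has $|I''|\geq|I'|/2$ and $\mu_\sigma(Q_0\cap\bigcap_{t\in I''}R_t)>0$. Treating the members of $Z$ in turn, we obtain $J\subseteq I$ such that $|J|\geq 2^{-j}|I|$ and
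\begin{equation}\label{eq:frozen}
\mu_\sigma\Big(Q_0\cap\bigcap_{t\in J}R_t\Big)>0\quad\text{for all }\sigma\in Z.
\end{equation}

Suppose that $\{t_i\colon t\in J\}=\ZZ_q$ for some $i$. Choose $J'\subseteq J$ of size $q$ whose members take all $q$ values at coordinate $i$. Then the sets $V(\chi_t)$ with $t\in J'$ cover $[\beta_i]$. Let $R=Q_0\cap\bigcap_{t\in J'}R_t$. For $\sigma\in Z$ we have $\mu_\sigma(R)>0$ by \eqref{eq:frozen}. For $\sigma\in F\sm Z$ we have $\mu_\sigma(R)\geq 3/4-q\theta>0$. Also,
\[
\mu(R\sm[Z])\geq\mu(Q_0\cap[F]\sm[Z])-q\theta>r_0.
\]
So $\seq{F,Z,R,r_0}$ is a condition extending $p$. By Claim~\ref{cl:branch}, it has an extension with a stem $E$ such that $W^E$ contains a string $\nu\succeq\beta_i$ of length $\ell$. Now $[\nu]\subseteq V(\chi_t)$ for some $t\in J'$. By \eqref{eq:ext}, $E$ satisfies \eqref{eq:unav} for $R_t$ and $V(\chi_t)$, contrary to the choice of $R_t$.

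Thus $J$ omits a value at every coordinate. By \eqref{eq:N}, we get
\[
|I|\leq 2^j|J|\leq 2^j(q-1)^N\leq q^N/2,
\]
as required.

We now pass from one position to all of them. Let $d(\chi)$ be the least number of cylinders $[\nu]\subseteq[\rho]$ with $|\nu|=\ell$ that must be added to $V(\chi)$ to make it unavoidable from $(F,Z)$. This is well defined because, by the above, $[\rho]$ is unavoidable. Changing one value of $\chi$ changes $d(\chi)$ by at most $1$. Choose $\chi$ uniformly at random and reveal its $M$ values one at a time. The conditional expectations of $d$ form a martingale whose increments are orthogonal and bounded by $1$, so the variance of $d$ is at most $M$. Since $d=0$ with probability at least $1/2$, the variance is also at least $(\EE d)^2/2$. Hence $\EE d\leq\sqrt{2M}$.

Add to $V(\chi)$ a smallest such correction for each of the $H$ positions. The expected number of cylinders of length $\ell$ in the resulting set is at most $M/q+H\sqrt{2M}\leq 2M/q$. So some colouring gives the desired $V$. Finally, the thick sets for a position form a compact space, and each stem satisfies \eqref{eq:unav} for an open subset of it. Finitely many stems therefore suffice for each position, which gives $k'$.
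\end{proof}

Next is the pruning step of Day and Miller \cite{DM}, in the form that we need.

\begin{claim}\label{cl:prune}
Let $A$ be open, $\sigma$ a string and $0<b<1$. Then
\[
B=\{X\in[\sigma]\colon(\forall k\geq|\sigma|)\;\mu_{X\uh k}(A)\leq b\}
\]
is closed and disjoint from $A$, and $\mu_\sigma(B)\geq 1-\mu_\sigma(A)/b$.
\end{claim}
\begin{proof}
The set $[\sigma]\sm B$ is the disjoint union of the cylinders $[\tau]$ for the minimal $\tau\succeq\sigma$ with $\mu_\tau(A)>b$. So it is open, and $b\,\mu([\sigma]\sm B)\leq\mu(A\cap[\sigma])$. If $X\in A$, then $\mu_{X\uh k}(A)=1$ for large $k$, so $X\notin B$.
\end{proof}

We can now carry out the plan. The point of the next claim is that $Q_0$ does not occur in its statement.

\begin{claim}\label{cl:global}
For every $q\geq 2$ there are $n\geq n_0$ and a clopen set $V$ with $\mu(V)\leq 2/q$ such that the following holds.
\begin{itemize}
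\item[($*$)] If $Q\subseteq[F_0]$ is closed and $\mu_\sigma(Q)\geq 1-\delta/32$ for all $\sigma\in F_0$, then $V$ is hit by a stem $E$ of height at most $n$ such that $E\sqsupseteq_{Z_0}F_0$, $E\subseteq T(Q)$ and $\mu([E]\sm[Z_0])>r_0$.
\end{itemize}
\end{claim}
\begin{proof}
Let $\theta=\delta/q$, and take an integer $L\geq 1/(\theta\delta^2)$. Choose $n_1\geq n_0$ as in Claim~\ref{cl:uniform} for the position $(F_0,Z_0)$, the string $\lambda$ and the number $L$. Let $j=2^{n_1}$, and take $N\geq 2$ satisfying \eqref{eq:N}. Choose $n_2\geq n_1$ as in Claim~\ref{cl:uniform}, simultaneously for all positions $(F,Z)$ of height $n_1$, all strings in $W^F$, and the number $jN$.

List the strings of length $n_1$ as $\rho_0,\dots,\rho_{j-1}$, and let $k_0=n_2$. For $i<j$ in turn, apply Claim~\ref{cl:window} to $\rho_i$ and $k_i$ to obtain $V_i\subseteq[\rho_i]$ and $k_{i+1}\geq k_i$. Put $V=\bigcup_{i<j}V_i$ and $n=k_j$. Then $\mu(V)\leq 2/q$.

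To verify ($*$), fix $Q$ and let $R_0=Q\cap Q_0$. For $a=0,1$, define
\[
R_{a+1}=\{X\in[F_0]\colon(\forall k\geq n_0)\;\mu_{X\uh k}(R_a)\geq 3/4\}.
\]
For $\sigma\in F_0$ we have $\mu_\sigma(R_0)\geq 1-\delta/16$. Apply Claim~\ref{cl:prune} twice with $b=1/4$, to the complements of $R_0$ and $R_1$. It shows that $R_2\subseteq R_1\subseteq R_0$ are closed, that $\mu_\sigma(R_1)\geq 1-\delta/4$, and that $\mu_\sigma(R_2)\geq 1-\delta$. By Claim~\ref{cl:prepare}(ii), it follows that $\mu(R_2\sm[Z_0])>r_0+5\delta$.

By the choice of $n_1$, there is a stem $F_1\sqsupseteq_{Z_0}F_0$ of height $n_1$ such that $F_1\subseteq T(R_2)$, the tree $W^{F_1}$ contains $L$ pairwise incomparable strings, and
\begin{equation}\label{eq:first}
\mu(R_1\cap[F_1]\sm[Z_0])\geq\mu(R_2\cap[F_1]\sm[Z_0])>r_0+4\delta.
\end{equation}
Since $F_1\subseteq T(R_2)$, we have $\mu_\sigma(R_1)\geq 3/4$ for all $\sigma\in F_1$.

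The part that $R_0$ loses in the $i$th range of levels is
\[
A_i=[R_0\uh k_i]\sm[R_0\uh k_{i+1}].
\]
These clopen sets are pairwise disjoint. For $|\tau|\leq n_1$, let $A(\tau)=\bigcup\{A_i\colon\rho_i\succeq\tau\}$. Incomparable strings $\tau$ give disjoint sets $A(\tau)$. Hence there is a $\tau\in W^{F_1}$ such that $A=A(\tau)$ has measure at most $1/L\leq\theta\delta^2$.

We freeze the nodes at which $A$ is concentrated and prune above the others. Let
\begin{align*}
Z_1&=Z_0^{F_1}\cup\{\sigma\in F_1\colon\mu_\sigma(A)>\theta\delta\},\\
R&=\{X\in R_1\cap[F_1]\colon X\in[Z_1]\text{ or }(\forall k\geq n_1)\;\mu_{X\uh k}(A)\leq\theta\}.
\end{align*}
The newly frozen cylinders have total measure at most $\mu(A)/(\theta\delta)\leq\delta$. By Claim~\ref{cl:prune}, $R$ is closed, and the pruning removes at most a $\delta$ fraction of $[\sigma]$ for each $\sigma\in F_1\sm Z_1$. So $\mu_\sigma(R)\geq 3/4-\delta\geq 1/2$ for all $\sigma\in F_1$, and \eqref{eq:first} gives $\mu(R\sm[Z_1])>r_0+2\delta$.

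By the choice of $n_2$, there is a stem $F_2\sqsupseteq_{Z_1}F_1$ of height $n_2$ such that $F_2\subseteq T(R)$, the tree $W^{F_2}$ contains $jN$ pairwise incomparable extensions of $\tau$, and
\begin{equation}\label{eq:second}
\mu(R\cap[F_2]\sm[Z_1])>r_0+\delta.
\end{equation}
Each of these $jN$ strings is comparable with some $\rho_i$, so $N$ of them are comparable with the same $\rho_i$. They are pairwise incomparable and $N\geq 2$, so all $N$ extend $\rho_i$. In particular, $\rho_i\succeq\tau$, and so $A_i\subseteq A$.

Lengthen $F_2$ within $R$ to a stem $F\sqsupseteq_{Z_1}F_1$ of height $k_i$, and let $Z=Z_1^F$. Then $(F,Z)$ is a position and $|Z|=|Z_1|\leq j$. Every $\sigma\in F$ belongs to $T(R_1)$, so
\begin{equation}\label{eq:dense}
\mu_\sigma(Q_0)\geq\mu_\sigma(R_0)\geq 3/4.
\end{equation}
Together with \eqref{eq:second}, this shows that $(F,Z)$ is ready for $\rho_i$.

We check that $R^*=[R_0\uh k_{i+1}]\cap[F]$ is thick for $(F,Z)$. For $\sigma\in Z$, the required bound follows from \eqref{eq:dense}. Let $\sigma\in F\sm Z$. Because $\sigma\in R_0\uh k_i$, we have $[\sigma]\sm R^*\subseteq A_i\subseteq A$. Because $\sigma$ is a prefix of a member of $R\sm[Z_1]$, we have $\mu_\sigma(A)\leq\theta$. Hence $\mu_\sigma(R^*)\geq 1-\theta$.

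By the choice of $V_i$ and $k_{i+1}$, some stem $E$ of height at most $k_{i+1}$ satisfies \eqref{eq:unav} for $R^*$ and $V_i$. Every string of length at most $k_{i+1}$ in $T(R^*)$ belongs to $T(R_0)$, so $E\subseteq T(Q)$. Since $(F,Z)$ is a position, we also have $E\sqsupseteq_{Z_0}F_0$ and $\mu([E]\sm[Z_0])\geq\mu([E]\sm[Z])>r_0$. Thus $E$ is as required in ($*$).
\end{proof}

We now drop the assumption on $p$.

\begin{claim}\label{cl:perfect}
For every machine $W$ and every $c$, each condition has an extension that either isolates a string or has a stem that hits $2^\omega\sm P_c$. Consequently, no sufficiently generic $S_G$ computes a perfect tree of randoms.
\end{claim}
\begin{proof}
Suppose that no extension of $p$ isolates a string, and take $p_0$ and $\delta$ as above. If $Q$ satisfies the hypothesis of ($*$), then so does $[Q\uh n]$, and the two sets have the same tree up to level $n$. So it is enough to check ($*$) for the finitely many sets $[B]$ with $B\subseteq 2^n$. Given the finite parameters $F_0$, $Z_0$, $r_0$ and $\delta$, this makes ($*$) a decidable property of $V$ and $n$.

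By Claim~\ref{cl:global}, an exhaustive search produces a computable sequence of clopen sets $U_m$, for $m\geq 1$, such that $\mu(U_m)\leq 2^{-m}$ and each $U_m$ satisfies ($*$) for some $n$. Write $U_m=[B_m]$, where $B_m\subseteq 2^{\ell_m}$ and $\ell_m\geq m$ are computed from $m$. A string $\nu\in B_m$ can be described by $m$ followed by an index of $\ell_m-m$ bits, so
\[
K(\nu)\leq|\nu|-m+2\log_2 m+O(1).
\]
Hence $U_m\cap P_c=\emptyset$ for large $m$. For such an $m$, apply ($*$) with $Q=Q_0$. We get a stem that hits $U_m$ and is allowed by $p_0$. By Claim~\ref{cl:prepare}(iii), it is the stem of an extension of $p$.

Now let $G$ be sufficiently generic, and suppose that $T\leq_T S_G$ is a perfect tree of randoms. By Theorem~\ref{thm:LS} and the Baire category theorem, after restricting $T$ to the strings comparable with one of its nodes, we may assume that $[T]\subseteq P_c$ for some $c$. Choose $W$ with $T=W^{S_G}$. Every node of $T$ extends to a member of $P_c$, so no stem in $G$ hits $2^\omega\sm P_c$. Therefore some $p'\in G$ isolates a string $\rho\in T$. But $\rho$ has two incomparable extensions in $T$. They appear in $W^E$ for the stem $E$ of some extension of $p'$ in $G$, and $p'$ allows $E$ by \eqref{eq:ext}. This is a contradiction.
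\end{proof}

\section{Effectivizing the construction}\label{sec:low}

Although $\PP$ uses arbitrary closed sets, the dense sets that we need have simple definitions. This lets us meet them with low conditions.

\begin{thm}
There is a low pruned tree that has the continuous covering property and computes no perfect tree of randoms.
\end{thm}
\begin{proof}
For a stem $F$, define $\Phi_e^F(e)$ with the same bounds on time and queries as for $W^F$. We will meet the following sets of conditions $\seq{F,Z,Q,r}$.
\begin{enumerate}[(i)]
\item For each $n$, those with $F$ of height at least $n$.
\item For each $\Pi^0_1$ class $C$ of positive measure, those that satisfy \eqref{eq:cover} for some $\sigma\in F\sm Z$ and some $\tau$.
\item For each $W$ and $c$, those that isolate a string or whose stem hits $2^\omega\sm P_c$.
\item For each $e$, those for which either $\Phi_e^F(e)$ converges, or $\Phi_e^E(e)$ converges for no allowed stem $E$.
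\end{enumerate}
The first three kinds are dense by Claims~\ref{cl:prepare}, \ref{cl:cover} and \ref{cl:perfect}. For (iv), given $p$, take $p_0$ from Claim~\ref{cl:prepare}. Either $p_0$ satisfies the second alternative, or it allows a stem on which the computation converges, and that is the stem of an extension of $p$. Having positive measure is a $\Sigma^0_2$ property of the index of a $\Pi^0_1$ class, so $\zj$ can list all of these dense sets as $\seq{D_s\colon s\in\omega}$.

Represent $Q$ by the pruned tree $T(Q)$. Being a pruned tree with a given level is a $\Pi^0_1$ property of a set of strings. So is $\mu(Q\cap B)\geq a$, for clopen $B$ and rational $a$. It follows that being a condition is a $\Sigma^0_2$ property of $\seq{F,Z,T(Q),r}$. The witness is a rational $\epsilon>0$ such that $\mu(Q\sm[Z])\geq r+\epsilon$ and $\mu_\sigma(Q)\geq\epsilon$ for all $\sigma\in F$. The extension relation between conditions is $\Pi^0_1$.

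Membership in $D_s$ is also $\Sigma^0_2$, uniformly in the description of $D_s$. For (ii), let $T_C$ be a computable tree with $[T_C]=C$. The inclusion in \eqref{eq:cover} says that $\sigma\nu\in T(Q)$ implies $\tau\nu\in T_C$ for every $\nu$, and the inequality in \eqref{eq:cover} is $\Sigma^0_1$. For (iii) and (iv), note that $T(Q)$ decides which stems are allowed, and that hitting $2^\omega\sm P_c$ is $\Sigma^0_1$.

We use $\zj$ to build a descending sequence of conditions $g_s$, together with lowness indices for their trees $T_s$. Start with $g_0=\seq{\{\lambda\},\emptyset,2^\omega,1/2}$. Given $g_s$, consider its extensions in $D_s$. Once we fix $F$, $Z$, $r$ and the witnesses for the $\Sigma^0_2$ statements, the possible trees $T(Q)$ form a $\Pi^0_1(T_s)$ class. One of these classes is nonempty because $D_s$ is dense, and $\zj$ can find one using the lowness index for $T_s$. Theorem~\ref{thm:JS} then supplies $g_{s+1}\in D_s$ and a lowness index for $T_{s+1}$.

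Let $G$ be the filter generated by the sequence, and let $S=S_G$. The proofs of Claims~\ref{cl:tree}, \ref{cl:cover} and \ref{cl:perfect} use only that $G$ meets the sets in (i)--(iii). So $S$ is pruned and has properties \eqref{p:cover} and \eqref{p:perfect}. Finally, if $F$ is the stem chosen to meet (iv) for $e$, then $\Phi_e^S(e)$ converges if and only if $\Phi_e^F(e)$ does. Hence $S'\leq_T\zj$.
\end{proof}

\end{document}
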